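\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\LL{\mathbb{L}}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\eps{\varepsilon}
\def\gal{\operatorname{Gal}}

\begin{document}

\title{On Pseudoprimes with a Given Number of Prime Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed integers $a,r\ge 2$, we prove that at least $x^{1/r-o(1)}$
pseudoprimes to base $a$ up to $x$ are products of exactly $r$ distinct
primes. For $a=r=2$ this is the exponent conjectured by Galway, whereas the
earlier lower bounds are of order $\log x$. All composite divisors of the
numbers we count are strong pseudoprimes, so every base has superpseudoprimes
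with any prescribed number of prime factors. We also treat Lucas and elliptic
pseudoprimes. The analytic input is the recently obtained zero-free half-plane
for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $a\ge 2$ be an integer. A composite number $N$ is a {\it pseudoprime to
base $a$\/} if
$$
a^{N-1}\equiv 1\pmod N .
$$
The smallest example to base $2$ is $341=11\cdot 31$. We write $F_{a,r}(x)$ for
the number of pseudoprimes $N\le x$ to base $a$ that are products of $r$
distinct primes.

Lehmer~\cite{Leh} showed that $F_{2,2}(x)\to\infty$, and Erd\H{o}s~\cite{Erd}
did the same for $F_{2,r}(x)$ with any $r\ge 2$. Their constructions use
primitive prime divisors of $2^n-1$. Such a divisor can be exponentially large
in $n$, so very few pseudoprimes are obtained in this way.
Szymiczek~\cite{Szy} recorded the bound $F_{2,2}(x)\gg\log x$ in 1967. The lower
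bounds of Luca, Ralaivaosaona and Jim\'enez Urroz (see~\cite[Section~1.1]{PRPG})
and the recent ones of Pineda Montoya, R\'ua Mu\~noz, Porras Barrera and Gallego
Gonz\'alez~\cite{PRPG} are still of this order. In a simplified form, the
estimates of~\cite{PRPG} read
\begin{equation}
\label{eq:known}
\log x\ll F_{2,2}(x)\ll \frac{x^{3/4}}{(\log x)^2}.
\end{equation}
By contrast, Galway~\cite{Gal} (see also~\cite[Section~8]{GP}) has conjectured
that
\begin{equation}
\label{eq:Galway}
F_{2,2}(x)\sim c\,\frac{x^{1/2}}{(\log x)^2}
\end{equation}
for a certain constant $c>0$. A power lower bound for the number of {\it all\/}
pseudoprimes follows from the work of Alford, Granville and
Pomerance~\cite{AGP}, but the integers constructed there have an unbounded
number of prime factors.

A related problem concerns {\it superpseudoprimes}, that is, pseudoprimes all of
whose composite divisors are pseudoprimes to the same base. After work of
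Szymiczek, Rotkiewicz, Feh\'er and Kiss, and Phong, every base is known to have
infinitely many of them with three prime factors. More factors have been
obtained for special bases; we refer to~\cite{Som,SK} for these results. We know
of no earlier result that gives arbitrarily many prime factors for one fixed
base.

Here we replace the lower bound in~\eqref{eq:known} by $x^{1/2-o(1)}$, which has
the exponent of~\eqref{eq:Galway}, and we obtain superpseudoprimes to every base
with every number $r\ge2$ of prime factors. In Sections~\ref{sec:Lucas}
and~\ref{sec:ext} we prove similar results for the Lucas test and for Gordon's
elliptic curve test.

\subsection{Notation}

The letters $p$ and $q$ are reserved for primes. We write $\varphi$ for Euler's
function, $v_2(n)$ for the exponent of $2$ in $n$, $(D/N)$ for the Jacobi symbol
and $\zeta_m$ for $e^{2\pi i/m}$. Logarithms are natural. A number field $\E$
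has discriminant $\Delta_\E$ and Dedekind zeta function $\zeta_\E(s)$.

Both $U\ll V$ and $U=O(V)$ mean that $|U|$ is at most a constant multiple of
$V$. In the proofs this constant is absolute unless a subscript shows otherwise.

\subsection{Heuristics on pseudoprimes with few prime factors}

Suppose that the numbers $p_i=k_in+1$, $1\le i\le r$, are distinct primes not
dividing $a$, and that $a$ is a $k_i$-th power modulo $p_i$ for each $i$. Their
product $N$ then satisfies
\begin{equation}
\label{eq:basic}
N\mid a^n-1\qquad\text{and}\qquad n\mid N-1,
\end{equation}
so it is a pseudoprime. For suitable fixed $k_1,\ldots,k_r$, one expects these
conditions to hold with probability of order $(\log n)^{-r}$. This suggests that
$F_{a,r}(x)$ is at least of order $x^{1/r}/(\log x)^{r}$. Summing over pairs
$(k_1,k_2)$ leads to~\eqref{eq:Galway}. Granville and Pomerance~\cite{GP} have
conjectured the same exponent $1/r$ for Carmichael numbers with $r\ge3$ prime
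factors.

For any single choice of $k_1,\ldots,k_r$, making this rigorous would require an
open case of the prime tuples conjecture. We avoid this by allowing the $k_i$ to
vary in a range of length $x^{o(1)}$.

\subsection{Main result}

Let $N$ be odd and composite, and write $N-1=2^hu$ with $u$ odd. Then $N$ is a
{\it strong pseudoprime\/} to base $a$ if $a^u\equiv1\pmod N$, or if
$a^{2^ju}\equiv-1\pmod N$ for some $0\le j<h$. Let $S_{a,r}(x)$ be the number of
products $N\le x$ of $r$ distinct primes such that every composite divisor of
$N$, including $N$ itself, is a strong pseudoprime to base $a$.

\begin{theorem}
\label{thm:main}
For every integer $a\ge2$ there is a constant $C>0$ such that
$$
F_{a,r}(x)\ge S_{a,r}(x)\ge x^{1/r-C/\log\log x}
$$
for all sufficiently large $x$ and all integers $r$ with
$2\le r\le C^{-1}\log\log x$.
\end{theorem}

In particular, $F_{2,2}(x)\ge x^{1/2-o(1)}$. We do not prove the asymptotic
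formula~\eqref{eq:Galway}, nor do we improve the upper bound
in~\eqref{eq:known}.

The only deep ingredient is the zero-free half-plane for Dedekind zeta functions
obtained in the recent preprints of Cureton and Thorner~\cite{CT} and
Liu~\cite{Liu}, which build on work of OpenAI~\cite{OA1,OA2}. Any half-plane
$\Re s>\theta$ with $\theta<1$ independent of the field would serve. As far as
we know, Theorem~\ref{thm:main} has not been obtained before even under the
Generalized Riemann Hypothesis.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The strategy}

We regard the integers $n\le M$ as boxes, and we put a prime $p=kn+1$ into box
$n$ when $a$ is a $k$-th power modulo $p$. By~\eqref{eq:basic}, any $r$ primes
from one box multiply to a pseudoprime. So it is enough to show that the average
box holds more than $r$ primes, and this only requires counting one prime at a
time.

For a given $k$, the condition on $p$ is that it splits completely in
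$\Q(\zeta_k,\sqrt[k]{a})$, as in Hooley's work~\cite{Hoo} on primitive roots.
This field has degree at most $k^2$, while $p$ ranges up to about $kM$. Hence
$k$ contributes at least about $1/(k\log M)$ to the average, and all $k\le K$
together contribute about $\log K/\log M$. This is too small, because we can
count split primes only when $K$ is a small power of $M$.

We therefore keep only the boxes $n$ divisible by a product $W$ of small primes.
The number of boxes is divided by $W$, but our lower bound for the number of
primes in them is divided only by $\varphi(W)$. The average becomes at least
about
$$
\frac{W}{\varphi(W)}\cdot\frac{\log K}{\log M}.
$$
The first factor can be made of order $\log\log M$, so the average exceeds any
fixed $r$ already for some $K=M^{o(1)}$.

Averaging over shifted primes to find one integer that serves many of them goes
back at least to Prachar~\cite{Pra}, and is also used in~\cite{AGP}. The gain
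$W/\varphi(W)$ is the one familiar from the $W$-trick of Green and
Tao~\cite{GT}.

\subsection{The Chebotarev Density Theorem}

The following statement is~\cite[Theorem~1.1]{CT}. It is also contained in the
main theorem of~\cite{Liu}, where $31/32$ is lowered to $0.87488\ldots$.

\begin{lemma}
\label{lem:zeros}
For every number field $\E$, the function $\zeta_\E(s)$ has no zeros with
$\Re s>31/32$.
\end{lemma}

Let $\LL/\Q$ be a Galois extension of degree $d$ with group $G$. For $\tau\in G$
we denote by $z(\tau)$ the order of the centralizer of $\tau$ in $G$. We say
that an unramified prime $p$ {\it belongs to $\tau$\/} if $\tau$ is the
Frobenius automorphism of some prime ideal of $\LL$ above $p$. The next bound
follows from Lemma~\ref{lem:zeros} by a standard argument, which we include to
make the uniformity clear.

\begin{lemma}
\label{lem:cheb}
There is an absolute constant $c_0\ge2$ with the following property. Let $R$ be
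a positive integer divisible by all primes that ramify in $\LL$, and let
$\tau\in G$ satisfy $\tau^2=1$. If
\begin{equation}
\label{eq:range}
y\ge\bigl(c_0\,d\log(2dR)\bigr)^{64},
\end{equation}
then at least $y/(3z(\tau)\log y)$ primes $p\le y$ with $p\nmid R$ belong to
$\tau$.
\end{lemma}

\begin{proof}
Put $H=d\log(2dR)$, and let $\E$ be a subfield of $\LL$. Since
$\Delta_\E\mid\Delta_\LL$, the discriminant bound~\cite[Proposition~6]{Ser}
gives
$$
\log|\Delta_\E|\le\log|\Delta_\LL|\le d\log R+d\log d\le H.
$$
By~\cite[Lemmas~5.4 and~5.6]{LO}, for $1/2\le\Re s\le2$ and $t=\Im s$ we have
$$
\frac{\zeta_\E'}{\zeta_\E}(s)+\frac1{s-1}
=\sum_{|\Im\rho-t|\le1}\frac1{s-\rho}+O\bigl(H\log(|t|+2)\bigr),
$$
where $\rho$ runs over the nontrivial zeros of $\zeta_\E$ and the sum has
$O(H\log(|t|+2))$ terms. If $\Re s\ge63/64$, then $|s-\rho|\ge1/64$ by
Lemma~\ref{lem:zeros}, so the whole right side is $O(H\log(|t|+2))$.

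Summing over powers of the prime ideals of $\E$, we have
$$
\sum_{\mathrm N\mathfrak p^j\le y}
\left(1-\frac{\mathrm N\mathfrak p^j}{y}\right)\log\mathrm N\mathfrak p
=-\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}
\frac{\zeta_\E'}{\zeta_\E}(s)\frac{y^s}{s(s+1)}\,ds.
$$
On moving the contour to $\Re s=63/64$ we cross only the pole at $s=1$. Thus
this sum equals $y/2+O(Hy^{63/64})$.

The terms whose norm is a given power of a rational prime $p$ contribute at most
$d\log p$. So the terms whose norm is not prime contribute $O(dy^{1/2})$, and
those whose norm is a prime divisor of $R$ contribute at most $d\log R$. Writing
$\nu_\E(p)$ for the number of prime ideals of $\E$ of norm $p$, we obtain
\begin{equation}
\label{eq:PIT}
\sum_{p\le y,\ p\nmid R}\nu_\E(p)\left(1-\frac py\right)\log p
=\frac y2+O\bigl(Hy^{63/64}\bigr).
\end{equation}

For $p\nmid R$, choose a Frobenius automorphism $\sigma_p\in G$ and set
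$$
\nu(p)=\#\{g\in G~:~g^{-1}\sigma_pg=\tau\}.
$$
This is $z(\tau)$ if $p$ belongs to $\tau$, and $0$ otherwise. If $\tau=1$, then
$\nu(p)=\nu_\LL(p)$. If $\tau\ne1$, let $\E$ be the fixed field of $\tau$. Then
$\nu_\E(p)$ is the number of cosets $g\langle\tau\rangle$ fixed by $\sigma_p$,
so
$$
2\nu_\E(p)=\#\bigl\{g\in G~:~g^{-1}\sigma_pg\in\{1,\tau\}\bigr\}
=\nu_\LL(p)+\nu(p).
$$
In both cases it follows that~\eqref{eq:PIT} holds with $\nu(p)$ in place of
$\nu_\E(p)$. By~\eqref{eq:range}, its right side is at least $y/3$ once $c_0$ is
large enough. Each nonzero term on the left is at most $z(\tau)\log y$, and the
lemma follows.
\end{proof}

\subsection{Kummer extensions and admissible triples}

We isolate the properties of Kummer extensions that we need, since the same
argument is applied to other fields later.

Let $\cP$ be a set of primes, let $\ell$ be a function from $\cP$ to the
positive integers, and let $\eps\in\{1,-1\}$. We call the triple
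$(\cP,\ell,\eps)$ {\it admissible\/} if there is an even integer $B\ge2$ with
the following property. Whenever $m$ is a positive integer coprime to $B$ and
$k$ is a positive divisor of $m$, there are a Galois extension $\LL/\Q$ and an
element $\tau\in\gal(\LL/\Q)$ such that:
\begin{itemize}
\item[(i)] $[\LL:\Q]\le2m^7$, and every prime ramified in $\LL$ divides $Bm$;
\item[(ii)] $\tau^2=1$ and $z(\tau)\le2k\varphi(m)$;
\item[(iii)] every prime $p\nmid Bm$ that belongs to $\tau$ satisfies
\begin{equation}
\label{eq:good}
p\in\cP,\qquad p\equiv\eps\pmod m,\qquad \ell(p)\mid (p-\eps)/k.
\end{equation}
\end{itemize}

\begin{lemma}
\label{lem:kummer}
Let $\cP$ be the set of primes $p\nmid2a$, and let $\ell(p)$ be the
multiplicative order of $a$ modulo $p$. Then $(\cP,\ell,1)$ is admissible.
\end{lemma}

\begin{proof}
Take $B=2a$, $\LL=\Q(\zeta_m,\sqrt[k]{a})$ and $\tau=1$. Since $k\mid m$, this
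is the splitting field of $(X^m-1)(X^k-a)$. Its degree is at most $k\varphi(m)$,
and only primes dividing $am$ ramify. This gives (i) and (ii).

A prime $p\nmid Bm$ that belongs to $\tau$ splits completely. So $\F_p$ contains
a primitive $m$-th root of unity and a $k$-th root of $a$. Hence $m\mid p-1$ and
$a^{(p-1)/k}\equiv1\pmod p$.
\end{proof}

Note that only an upper bound for the degree is used, so no assumption on $a$ is
required.

\begin{lemma}
\label{lem:count}
For an admissible triple there is a constant $c_1\ge2$, depending only on $B$,
with the following property. If $k$ and $W$ are positive integers coprime to $B$
and $y\ge c_1(kW)^{500}$, then at least
$$
\frac{y}{6k^2\varphi(W)\log y}
$$
primes $p\le y$ satisfy~\eqref{eq:good} with $m=kW$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:cheb} with $R=Bm$. By (i), we have
$d\log(2dR)\ll_B m^{15/2}$, so~\eqref{eq:range} holds if $c_1$ is large enough.
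By (ii), we have $z(\tau)\le2k\varphi(kW)\le2k^2\varphi(W)$. The claim now
follows from (iii).
\end{proof}

\subsection{Many primes in one box}

Fix a triple $(\cP,\ell,\eps)$. We call a product $N$ of distinct primes from
$\cP$ {\it coherent\/} if there are integers $n\ge1$ and $v\ge0$ such that
\begin{equation}
\label{eq:coherent}
p\equiv\eps\pmod n,\qquad \ell(p)\mid n,\qquad v_2(\ell(p))=v
\end{equation}
for every prime $p\mid N$. Every divisor of a coherent number is coherent.

\begin{lemma}
\label{lem:box}
For an admissible triple there is a constant $C>0$ with the following property.
If $x$ is sufficiently large and $2\le r\le C^{-1}\log\log x$, then at least
$x^{1/r-C/\log\log x}$ coherent numbers $N\le x$ have exactly $r$ prime factors.
\end{lemma}

\begin{proof}
Put $\kappa=\varphi(B)/B$, $A=60/\kappa^2$ and $C=1002A$. We choose
$$
Y=x^{1/r},\qquad K=x^{A/\log\log x},\qquad M=\frac YK,\qquad
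W=\prod_{\substack{q\le\sqrt{\log x}\\ q\nmid B}}q.
$$
The upper bound on $r$ says that $Y\ge K^{1002}$. Since $\log W\ll\sqrt{\log x}$,
we have $K\ge\max\{W,c_1\}$ for large $x$. Hence, for $1\le k\le K$,
\begin{equation}
\label{eq:kM}
c_1(kW)^{500}\le K^{1001}\le kM\le Y.
\end{equation}
We also need the elementary inequalities
\begin{equation}
\label{eq:harm}
\sum_{\substack{k\le K\\ \gcd(k,B)=1}}\frac1k
\ge\kappa\sum_{k\le K}\frac1k\ge\kappa\log K
\end{equation}
and
\begin{equation}
\label{eq:W}
\frac W{\varphi(W)}\ge\kappa\prod_{q\le\sqrt{\log x}}\left(1-\frac1q\right)^{-1}
\ge\frac\kappa2\log\log x.
\end{equation}

A {\it box\/} is a pair of integers $(n,v)$ with $1\le n\le2M$, $W\mid n$ and
$0\le v\le v_2(n)$. As $W$ is odd, the number of boxes is
\begin{equation}
\label{eq:boxes}
\sum_{v\ge0}\left\lfloor\frac{2M}{2^vW}\right\rfloor\le\frac{4M}W.
\end{equation}
Let $\cS(n,v)$ be the set of primes $p\in\cP$ that satisfy~\eqref{eq:coherent}
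and for which $p\le Y$ and $(p-\eps)/n\le K$.

Suppose that $k\le K$ is coprime to $B$, and that a prime $p\le kM$
satisfies~\eqref{eq:good} with $m=kW$. Then $n=(p-\eps)/k$ is a positive multiple
of both $W$ and $\ell(p)$, and $n\le M+1\le2M$. Therefore, with
$v=v_2(\ell(p))$, the pair $(n,v)$ is a box and $p\in\cS(n,v)$. Distinct pairs
$(k,p)$ give distinct pairs $(n,p)$. By~\eqref{eq:kM} we may apply
Lemma~\ref{lem:count} with $y=kM$. Using also~\eqref{eq:harm} and~\eqref{eq:W},
we get
\begin{align*}
\sum_{(n,v)}\#\cS(n,v)
&\ge\sum_{\substack{k\le K\\ \gcd(k,B)=1}}\frac{kM}{6k^2\varphi(W)\log Y}\\
&\ge\frac MW\cdot\frac{\kappa^2\log K\,\log\log x}{12\log Y}
=\frac MW\cdot\frac{\kappa^2Ar}{12}=\frac{5rM}W.
\end{align*}
We have $\binom sr\ge s-r$ for every integer $s\ge0$. Together
with~\eqref{eq:boxes}, this gives
$$
\sum_{(n,v)}\binom{\#\cS(n,v)}{r}\ge\frac{5rM}W-\frac{4rM}W\ge\frac MW.
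$$

The product of $r$ distinct primes from one set $\cS(n,v)$ is a coherent number
$N\le Y^r=x$. A given $N$ comes from at most $K$ boxes. Indeed, if $p$ is its
least prime factor, then $v=v_2(\ell(p))$ and $n=(p-\eps)/k$ for some positive
integer $k\le K$. The number of distinct $N$ is therefore at least
$$
\frac M{WK}\ge\frac Y{K^3}=x^{1/r-3A/\log\log x},
$$
which proves the lemma.
\end{proof}

\subsection{Concluding the proof}
\label{sec:concl}

We apply Lemma~\ref{lem:box} to the triple of Lemma~\ref{lem:kummer}. Since
divisors of coherent numbers are coherent, it remains to check that every
composite coherent number $N$ is a strong pseudoprime to base $a$. This is the
usual criterion in terms of orders (compare~\cite{PSW}).

The number $N$ is odd, and we write $N-1=2^hu$ with $u$ odd.
By~\eqref{eq:coherent} we have $n\mid N-1$, so $\ell(p)\mid2^hu$ for every
$p\mid N$. Hence $v\le h$, and $a^u$ has order exactly $2^v$ modulo every
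$p\mid N$. As $N$ is square-free, we obtain $a^u\equiv1\pmod N$ if $v=0$, and
$a^{2^{v-1}u}\equiv-1\pmod N$ if $v\ge1$. Theorem~\ref{thm:main} is proved.

\section{Lucas Pseudoprimes}
\label{sec:Lucas}

Let $P$ and $Q$ be integers such that $D=P^2-4Q$ is not a square; in particular,
$QD\ne0$. Let $\alpha$ and $\beta$ be the roots of $X^2-PX+Q$, and put
$$
U_j=\frac{\alpha^j-\beta^j}{\alpha-\beta},\qquad V_j=\alpha^j+\beta^j.
$$
Let $N$ be composite and coprime to $2QD$, and write $N-(D/N)=2^hu$ with $u$
odd. Following Baillie and Wagstaff~\cite{BW}, we call $N$ a {\it strong Lucas
pseudoprime\/} if $N\mid U_u$, or if $N\mid V_{2^ju}$ for some $0\le j<h$.

The existence of Lucas pseudoprimes with a given number of prime factors has
been studied by Kiss, Phong and Lieuwens~\cite{KPL}. We obtain a power lower
bound. For odd $r$ it covers the case $(D/N)=-1$, which is the one used in
primality testing.

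\begin{theorem}
\label{thm:Lucas}
There is a constant $C=C(P,Q)>0$ with the following property. Let
$\eps\in\{1,-1\}$, let $x$ be sufficiently large, and let
$2\le r\le C^{-1}\log\log x$. Then there are at least $x^{1/r-C/\log\log x}$
products $N\le x$ of $r$ distinct primes $p$ with $(D/p)=\eps$ such that every
composite divisor of $N$ is a strong Lucas pseudoprime.
\end{theorem}

\begin{proof}
Put $\gamma=\alpha/\beta$ and $B=2|QD|$. Let $\cP$ be the set of primes
$p\nmid B$ with $(D/p)=\eps$. For $p\in\cP$, let $\ell(p)$ be the order of
$\gamma$ modulo a prime ideal of $\Q(\sqrt D)$ above $p$. The choice of ideal
does not matter, because the conjugate of $\gamma$ is $\gamma^{-1}$. We first
show that $(\cP,\ell,\eps)$ is admissible.

Let $\gcd(m,B)=1$ and $k\mid m$, so that $k$ is odd. Choose $\delta$ with
$\delta^k=\gamma$, and set
$$
\LL_0=\Q(\sqrt D,\zeta_m),\qquad\LL=\LL_0(\delta).
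$$
The field $\LL$ contains all $k$-th roots of $\gamma$ and of $\gamma^{-1}$, so
it is Galois over $\Q$. Its degree is at most $2k\varphi(m)$. Since $\gamma$ is
a unit at all prime ideals not dividing $Q$, only primes dividing $Bm$ ramify.
This gives (i), and also the bound in (ii) for any $\tau$.

We claim that some $\tau\in\gal(\LL/\Q)$ with $\tau^2=1$ satisfies
\begin{equation}
\label{eq:tau}
\tau(\sqrt D)=\eps\sqrt D,\qquad\tau(\zeta_m)=\zeta_m^\eps,\qquad
\tau(\delta)=\delta^\eps.
\end{equation}
For $\eps=1$ we take $\tau=1$. Now let $\eps=-1$. The fields $\Q(\sqrt D)$ and
$\Q(\zeta_m)$ have coprime discriminants, so $\LL_0$ has an involution $\tau_0$
with $\tau_0(\sqrt D)=-\sqrt D$ and $\tau_0(\zeta_m)=\zeta_m^{-1}$. Extend it to
an automorphism $\tau_1$ of $\LL$, and put $\tau=\tau_1^k$. The element
$\tau_1^2$ lies in $\gal(\LL/\LL_0)$, whose order divides $k$, so $\tau^2=1$. As
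$k$ is odd, $\tau$ extends $\tau_0$. Thus $\tau(\gamma)=\gamma^{-1}$, and
$\xi=\delta\,\tau(\delta)$ is a $k$-th root of unity. Now $\tau$ fixes $\xi$
because $\tau^2=1$, and it inverts $\xi$ because $k\mid m$. Hence
$\xi^2=\xi^k=1$, so $\xi=1$. This proves~\eqref{eq:tau}.

Suppose that $p\nmid Bm$ and that $\tau$ is the Frobenius automorphism of a
prime ideal $\mathfrak P$ above $p$. Then~\eqref{eq:tau} gives
$$
D^{(p-1)/2}\equiv\eps,\qquad\zeta_m^{p-\eps}\equiv1,\qquad
\delta^{p-\eps}\equiv1\pmod{\mathfrak P}.
$$
Therefore $(D/p)=\eps$, $m\mid p-\eps$ and
$\gamma^{(p-\eps)/k}\equiv1\pmod{\mathfrak P}$. This is (iii).

By Lemma~\ref{lem:box}, it now suffices to show that a coherent number $N$ with
$s\ge2$ prime factors is a strong Lucas pseudoprime. We have
$N\equiv\eps^s=(D/N)\pmod n$, so $\ell(p)$ divides $N-(D/N)=2^hu$ for every
$p\mid N$. As in Section~\ref{sec:concl}, we get $v\le h$. Moreover, modulo
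every prime ideal dividing $N$, we have $\gamma^u\equiv1$ if $v=0$, and
$\gamma^{2^{v-1}u}\equiv-1$ if $v\ge1$. The identities
$$
(\alpha-\beta)U_j=\beta^j(\gamma^j-1),\qquad V_j=\beta^j(\gamma^j+1)
$$
show that $N\mid U_u$ in the first case and $N\mid V_{2^{v-1}u}$ in the second.
\end{proof}

\section{Comments and Extensions}
\label{sec:ext}

The argument also applies to the test of Gordon~\cite{Gor}. Let $\cE$ be an
elliptic curve over $\Q$, given by an integral Weierstrass equation of
discriminant $\Delta$, with complex multiplication by an order of discriminant
$D<0$. Let $Z\in\cE(\Q)$ have infinite order. A square-free composite number $N$
coprime to $6D\Delta$ is an {\it elliptic pseudoprime\/} for $(\cE,Z)$ if
$(D/N)=-1$ and $(N+1)Z$ reduces to zero modulo every prime $p\mid N$.

\begin{theorem}
\label{thm:ell}
For every fixed odd $r\ge3$, at least $x^{1/r-o(1)}$ elliptic pseudoprimes
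$N\le x$ for $(\cE,Z)$ are products of $r$ distinct primes, as $x\to\infty$.
\end{theorem}

\begin{proof}
Put $B=6|D\Delta|$. Let $\cP$ be the set of primes $p\nmid B$ with $(D/p)=-1$,
and let $\ell(p)$ be the order of $Z$ in $\cE(\F_p)$. By Deuring's theorem, the
primes $p\in\cP$ are supersingular, so $\#\cE(\F_p)=p+1$. If $N$ is coherent for
$(\cP,\ell,-1)$ and has $r$ prime factors, then $(D/N)=-1$ and
$\ell(p)\mid n\mid N+1$ for all $p\mid N$. So $N$ is an elliptic pseudoprime,
and by Lemma~\ref{lem:box} we only have to prove that this triple is admissible.

Let $\gcd(m,B)=1$ and $k\mid m$. The group $\cE(\R)$ is isomorphic to $\R/\Z$ or
to $\R/\Z\times\Z/2\Z$. As $k$ is odd, there is $Z'\in\cE(\R)$ with $kZ'=Z$, and
the real $k$-torsion points form a cyclic group $\langle T\rangle$ of order $k$.
We take
$$
\LL=\Q\bigl(\sqrt D,\zeta_m,\cE[k],Z'\bigr),
$$
and we let $\tau$ be complex conjugation. The field $\LL$ is Galois over $\Q$, of
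degree at most $2\cdot m\cdot k^4\cdot k^2\le2m^7$. Only primes dividing $Bm$
ramify in it, by~\cite[Section~VIII.1]{Sil1}. This is (i).

Let $\omega$ be the endomorphism $\sqrt D$ of $\cE$.
By~\cite[Theorem~II.2.2]{Sil2}, every $g\in\gal(\LL/\Q)$ satisfies
$g(\omega T)=\pm\omega(gT)$, where the sign is $g(\sqrt D)/\sqrt D$. Since
$\omega^2=D$ is coprime to $k$, the point $\omega T$ has order $k$. Also, $\tau$
fixes $T$ and negates $\omega T$. As $k$ is odd, $T$ and $\omega T$ form a basis
of $\cE[k]$.

Now suppose that $g$ commutes with $\tau$. Then it takes real points to real
points. So $gT$ is a generator of $\langle T\rangle$, and
$gZ'\in Z'+\langle T\rangle$. This leaves at most $2\varphi(k)k$ choices for the
triple $(g(\sqrt D),gT,gZ')$. Each choice determines $g$ on $\cE[k]$, and hence
on $\zeta_k$ by the Weil pairing. There remain at most $\varphi(m)/\varphi(k)$
choices for $g(\zeta_m)$. Thus $z(\tau)\le2k\varphi(m)$, which is (ii).

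Finally, let $p\nmid Bm$, and let $\tau$ be the Frobenius automorphism of a prime
ideal $\mathfrak P$ above $p$. Then $(D/p)=-1$ and $m\mid p+1$. As $\tau$ fixes
$Z'$, the reduction of $Z'$ modulo $\mathfrak P$ lies in $\cE(\F_p)$, a group of
order $p+1$. Hence $((p+1)/k)Z=(p+1)Z'$ reduces to zero, which gives (iii).
\end{proof}

We return to the Fermat test. Suppose that, for every $n$, the number of primes
modulo which $2$ has order $n$ is $O(\log(2n))$. It is shown in~\cite{PRPG} that
this hypothesis implies $F_{2,2}(x)\ll x^{1/2}\log x$. Combined with
Theorem~\ref{thm:main}, it therefore gives $F_{2,2}(x)=x^{1/2+o(1)}$, with no
further assumption on prime values of polynomials.

The prime factors of each number constructed in the proof of
Theorem~\ref{thm:main} are within a factor $K=x^{o(1)}$ of one another. We cannot
make this factor bounded, since the proof needs the length of the
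sum~\eqref{eq:harm}. The proof is also restricted to a single base. For two
multiplicatively independent bases the degree of the Kummer extension gains
another factor of about $k$, and~\eqref{eq:harm} is replaced by a convergent
series. This leaves the following problem.

\begin{ques}
Are there infinitely many products of two distinct primes that are pseudoprimes
to both base $2$ and base $3$?
\end{ques}

\end{document}
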